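# Information loss in Boolean networks - an exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much the complete state of a Boolean network with quenched disorder and thermal noise reveals about its past. For any distribution of Boolean functions and any non-zero noise, we prove that the mutual information per site between the states at two times decays exponentially. The rate is found exactly: it is the slope of the map that governs the overlap between two copies of the network. The same rate controls the detectability of a single flipped site, even in chaotic networks. This extends the known exact solution from order parameters to the whole state, and removes the strong-noise condition of existing information bounds.

---

Kauffman proposed random Boolean networks as a caricature of gene regulation [1]. Each of $N$ binary genes reads $k$ others through a Boolean function, and both wiring and functions are drawn at random once and for all. Much of the interest in this N-k model lies in what it can remember, since its long-lived states are meant to represent cell types. Memory has been probed through the entropy of basins of attraction [2], the information shared by pairs of genes [3] and the response to noise [4].

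The analytical theory rests on a few order parameters. The annealed approximation [5] gives recursions for the activity and for the overlap of two copies, and places the onset of chaos at $k=2$. Mozeika and Saad [6,7] derived these recursions, and the two-time correlation, for quenched disorder, arbitrary functions and noise that flips each output with probability $p$. They showed that functions which are unbiased on average support no magnetized state when $\theta\equiv1-2p<b(k)$. For odd $k$, $b(k)=2^{k-1}/\big[k\binom{k-1}{(k-1)/2}\big]$ is also the threshold at which a deep noisy formula forgets its inputs [8]. The dynamic cavity method refines this description to individual sites [9].

Such quantities do not measure the information held by the whole state, which may be hidden in correlations among many sites. Nor does noise alone destroy this information: suitably wired noisy gates can store a number of bits proportional to $N$ [10]. The strongest general bound known to us is that of Evans and Schulman [11,12], who bound the information passed from an input to any set of gates by the sum of $\theta^{2\times\text{length}}$ over the connecting paths. It leaves at most $(k\theta^2)^t$ bits per site after $t$ steps, and gives no decay when $\theta\ge k^{-1/2}$. Related thresholds for random layered graphs concern the survival of a single bit [13].

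In this Letter, we determine the exponential decay rate of the information in the whole state of the quenched N-k model, for every distribution of functions and every $p>0$. In particular, the factor $k\theta^2$ can be replaced by any number larger than $\theta^2$, up to a constant prefactor. The exact factor is the slope of the overlap map of [6]. That slope was proposed as a propagation scale for deep neural networks on mean-field grounds [14]. Here it is proved to govern the mutual information of a recurrent network with fixed wiring.

The network has spins $S_i(t)\in\{-1,1\}$, updated in parallel. The disorder $G$ gives each site, independently, a $k$-ary Boolean function $\alpha_i$ from a fixed distribution and $k$ independent uniformly chosen inputs $i_1,\dots,i_k$. We fix $0<\theta<1$ and write the noisy update as

$$
S_i(t+1)=\begin{cases}\alpha_i(S_{i_1}(t),\dots,S_{i_k}(t))&\text{with probability }\theta,\\ \text{a fresh uniform sign}&\text{with probability }1-\theta,\end{cases}\tag{1}
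$$

independently for all sites and times. In the second case the site is said to be *refreshed*. The initial spins are independent of one another and of $G$, with mean $m_0\in(-1,1)$.

We extend each $\alpha$ multilinearly to $[-1,1]^k$ and set $q_0=m_0^2$. The equations of [6] for the magnetization and for the overlap of two independently started copies are then

$$
\begin{aligned}
m_{t+1}&=\theta\,\langle\alpha(m_t,\dots,m_t)\rangle_\alpha,\qquad q_{t+1}=F(m_t,q_t),\\
F(m,q)&=\theta^2\sum_{S,\hat S}\prod_{a=1}^k\frac{1+(S_a+\hat S_a)m+S_a\hat S_aq}{4}\,\langle\alpha(S)\alpha(\hat S)\rangle_\alpha .
\end{aligned}\tag{2}
$$

From these we define

$$
\lambda_r=\frac{\partial F}{\partial q}(m_r,q_r),\qquad \Lambda_\eta(t,s)=\prod_{r=s}^{t-1}(\lambda_r+\eta).\tag{3}
$$

We study two observables for $0\le s<t$. The first is the mutual information per site, in nats,

$$
I_N(t,s)=\frac1N\,I\big(\boldsymbol S(s);\boldsymbol S(t)\,\big|\,G\big).
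$$

The second measures damage. Choose a site $j$ uniformly and overwrite $S_j(s)$ by $\pm1$. Let $P_\pm$ be the resulting joint law of $G$, $j$, all other spins up to time $s$, and the final state $\boldsymbol S(t)$. The squared Hellinger distance $\Delta_N(t,s)=1-\sum\sqrt{P_+P_-}$ says how well the sign can be detected by an observer who knows all of these.

Our main result is the following. *For every $\eta>0$ there are constants $c,C>0$, independent of $s$ and $t$, such that*

$$
c\,\Lambda_0(t,s)\le\liminf_{N\to\infty}I_N(t,s)\le\limsup_{N\to\infty}I_N(t,s)\le C\,\Lambda_\eta(t,s),\tag{4}
$$

*and the same bounds hold for $\Delta_N(t,s)$. Moreover, with $\bar q=\max(\theta^2,m_0^2)$ and any $\eta\ge0$,*

$$
\Lambda_\eta(t,s)\le\frac1{1-\bar q}\Big(\theta^2+\frac{\eta}{1-\bar q}\Big)^{t-s}.\tag{5}
$$

To prove (4) we view the influence of one spin as a broadcast on the tree of its descendants. The difficulty is that the rest of the final state may disclose the other inputs of the gates in this tree, and so help the observer. We first show that the broadcast decays at the rate (3) if such help is confined to a small fraction of the time steps. We then show that it is so confined, because the final state contains only $N$ bits. Throughout, $\eta$ is taken so small that the bracket in (5) is below one.

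Three elementary tools are needed. The first compares measures of distinguishability. Let an input $x=\pm1$ produce an output with law $B_\pm$. Put $B_0=(B_++B_-)/2$ and define $z$ by $dB_\pm=(1\pm z)\,dB_0$. Let $w=\mathbb E_0z^2$, let $h=\mathbb E_0[1-\sqrt{1-z^2}]$ be the squared Hellinger distance, and let $\mathcal I_m$ be the mutual information when $x$ has mean $m$. Comparing integrands, and using the concavity of $\mathcal I_m$ in $m$, gives

$$
w/2\le h\le w,\qquad w/2\le\mathcal I_0\le w,\qquad(1-|m|)\,\mathcal I_0\le\mathcal I_m\le2\,\mathcal I_0 .\tag{6}
$$

Processing the output cannot increase $h$ or $\mathcal I_m$, and both are subadditive over outputs that are independent given $x$. Mutual information is superadditive over independent inputs.

The second tool is local convergence. As $N\to\infty$, a bounded neighbourhood of a random site converges to a tree, with $k$ inputs and a Poisson($k$) number of outputs at each site. The neighbourhoods of two random sites become independent. By Chebyshev's inequality, site averages of bounded local functions of the disorder, initial state and noise converge in probability. Define

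$$
M_i(0)=m_0,\qquad M_i(r+1)=\theta\,\alpha_i\big(M_{i_1}(r),\dots,M_{i_k}(r)\big).\tag{7}
$$

If the ancestors of $i$ up to depth $r$ form a tree, then $M_i(r)=\mathbb E[S_i(r)|G]$. The empirical law of $M_i(r)$ tends to that of a variable $M_r$, where $M_{r+1}$ is distributed as $\theta\alpha(\mathbf M_r)$ and $\mathbf M_r$ consists of $k$ independent copies of $M_r$. Expanding $\alpha$ shows that $\mathbb EM_r=m_r$ and $\mathbb EM_r^2=q_r\le\bar q$.

The third tool is the expansion, for independent $U_a$ with means $u_a$,

$$
\operatorname{Var}\alpha(U)=\sum_{\emptyset\ne A\subseteq\{1,\dots,k\}}\big(\partial_A\alpha(u)\big)^2\prod_{a\in A}\operatorname{Var}U_a .\tag{8}
$$

For $\pm1$-valued $U_a$ its left side is $1-\alpha(u)^2$. Differentiating $F=\theta^2\mathbb E\,\alpha(\mathbf M_r)^2$ with respect to the common second moment of the arguments gives

$$
\lambda_r=\theta^2\sum_{a=1}^k\mathbb E\big(\partial_a\alpha(\mathbf M_r)\big)^2\le k .\tag{9}
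$$

Keep only the terms $|A|=1$ in (8) and average over $u=\mathbf M_r$. Since $\partial_a\alpha$ does not depend on $u_a$, we get $\lambda_r(1-q_r)\le\theta^2-q_{r+1}\le\theta^2(1-q_{r+1})$. Hence $\lambda_r+\eta\le[\theta^2+\eta/(1-\bar q)]\,(1-q_{r+1})/(1-q_r)$, and the product telescopes to (5).

Equation (8) also shows that $\operatorname{Var}U_a\le\rho(1-u_a^2)$ for all $a$, with $\rho\le1$, implies $\operatorname{Var}\theta\alpha(U)\le\theta^2\rho\,(1-\theta^2\alpha(u)^2)$. This is the tensorization of maximal correlation [15]. Let $M_i^{r}(r+l)$ be the result of running (7) for $l$ steps from the configuration $\boldsymbol S(r)$. When the ancestors of $i$ form a tree, induction from $\rho=1$ gives

$$
\mathbb E\big[\big(M_i^{r}(r+l)-M_i(r+l)\big)^2\,\big|\,G\big]\le\theta^{2l}.\tag{10}
$$

We now define the broadcast process. Its root is at level $s$, and every node at a level $r<t$ has a Poisson($k$) number of children at level $r+1$. Each edge independently carries a function $\alpha$, a uniform position $a$, and a vector $u\in[-1,1]^{k-1}$ of *side means*. The vector $u$ is independent of $(\alpha,a)$, and its law may depend on $r$. If the parent has spin $x$, the child has mean

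$$
\theta\alpha(x,u)=g+Jx,\qquad J=\theta\,\partial_a\alpha(u),\qquad|g|+|J|\le\theta,
$$

where $x$ is placed in position $a$. The observer sees the tree, the edge data and the spins at level $t$. Let $B_r$ be the channel from a node at level $r$ to the observation of its subtree, and let $w_r,h_r$ be its parameters, so that $w_t=1$. In the *reference* process the side means at level $r$ are independent copies of $M_r$, and (9) reads $k\,\mathbb EJ^2=\lambda_r$.

The lower bound follows from the second-moment argument for broadcasting on trees [16]. In the reference process, give the root a uniform spin $x$. A leaf $v$ then has conditional mean $g_v+J_vx$, where $J_v$ is the product of the $J$'s on its path. The statistic $Y=\sum_vJ_v(x_v-g_v)$ satisfies $\mathbb E\,xY=\mathbb E\sum_vJ_v^2=\Lambda_0(t,s)$.

The covariance of two leaves is the variance of their last common ancestor times the products of $J$ along the two paths from it. Summing over the level $r$ of that ancestor and using (5),

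$$
\mathbb EY^2\le\sum_{r=s}^t\Lambda_0(r,s)\Lambda_0(t,r)^2\le\frac{\Lambda_0(t,s)}{(1-\bar q)(1-\theta^2)} .
$$

The Cauchy-Schwarz inequality now gives $w_s\ge(1-\bar q)(1-\theta^2)\Lambda_0(t,s)$.

In the network, retain only $G$, $j$ and the final spins of the descendants of $j$ at depth $t-s$. By local convergence, the channel from $S_j(s)$ to these data tends to the reference process. With (6), this proves the lower bound for $\Delta_N$.

For $I_N$, apply superadditivity to the initial spins if $s=0$, and to the independent noise variables of step $s$ if $s\ge1$. In the latter case $S_j(s)$ is a fresh uniform sign with probability $1-\theta$. Thus $\liminf I_N\ge\min(1-|m_0|,1-\theta)\,w_s/2$, as required.

For the upper bound we must allow other side means. Call a level $r\ge1$ *good* if its side means can be coupled to the reference ones with expected $\ell^1$ distance at most $\varepsilon$. Let $\nu$ be the number of levels in $s,\dots,t-1$ that are not good. We claim that there are $\varepsilon>0$ and $A\ge1$, independent of $s$ and $t$, such that

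$$
w_s\le A^{\nu+1}\Lambda_{\eta/2}(t,s).\tag{11}
$$

The proof combines three estimates. Firstly, subadditivity and data processing give $h_r\le kh_{r+1}$ at any level, so that

$$
w_r\le2k^l\,w_{r+l}.\tag{12}
$$

Secondly, a long run of good levels makes the signal small. In the reference process put $\phi_r=\mathbb E\,\mathcal I_{M_r}(B_r)$. Let $x_1,\dots,x_k$ be independent spins with means $\mathbf M_r$, let $x'$ be their noisy output through $\alpha$, and let $O$ be the output of $B_{r+1}$ on input $x'$. With all informations conditioned on $\alpha$ and $\mathbf M_r$,

$$
\phi_r\le\sum_aI(x_a;O)\le I(x_1,\dots,x_k;O)=I(x';O)-I(x';O\,|\,x_1,\dots,x_k)\le\frac{1+\theta}2\,\phi_{r+1}.\tag{13}
$$

The first step is subadditivity over the children, and the second is superadditivity over the inputs. For the last step, note that $I(x';O)=\phi_{r+1}$. Given the inputs, $x'$ has mean $\pm\theta$, so by (6) the subtracted term is at least $(1-\theta)\phi_{r+1}/2$.

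As $|M_r|\le\theta$ for $r\ge1$, (6) and (13) show that the reference value of $w_r$ is at most $2(1-\theta)^{-1}[(1+\theta)/2]^{R'}$ when the spins at level $r+R'$ are observed. For fixed $R'$, this value is uniformly continuous in the edge parameters on each finite tree, and the size of the tree is tight. Observing a later level is no more informative. So for any $w_*>0$ there are $R'$ and $\varepsilon$ such that $w_r\le w_*$ whenever the levels $r,\dots,r+R'-1$ are good.

Thirdly, a small signal decays at the linear rate, as in robust reconstruction on trees [17]. Consider $R$ levels starting at $r$, and condition on their tree and edge data. Let there be $n$ nodes at level $r+R$, with spins $x_v$ and likelihood parameters $z_v$. Under the product of their measures $B_0$, the $z_v$ are independent, with mean zero and variance $w_{r+R}$. Then $w_r=\mathbb E\,\psi(z_1,\dots,z_n)$, where

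$$
\psi=\frac{(Z_+-Z_-)^2}{2(Z_++Z_-)},\qquad Z_\pm=\mathbb E\Big[\prod_v(1+x_vz_v)\,\Big|\,\text{root}=\pm1\Big].
$$

The $Z_\pm$ are multilinear in $z$, and they and their derivatives are bounded by $2^n$. They are at least $(1-\theta)^n$, because given their parents the $x_v$ are independent with means in $[-\theta,\theta]$. The fourth derivatives of $\psi$ are therefore at most $D^n$, for a constant $D$ depending on $\theta$.

Switch on the $z_v$ one at a time, starting from $\psi(0)=0$. By Taylor's theorem, the increment due to $z_v$, averaged over $z_v$, has second derivatives at most $D^nw_{r+R}$ in each earlier variable. Setting the earlier, centred variables to zero thus changes its expectation by at most $nD^nw_{r+R}^2$. When $z_v$ alone is non-zero, $\psi=J_v^2z_v^2/(1+g_vz_v)\le J_v^2z_v^2/(1-\theta)$. Since $n$ has finite exponential moments of all orders,

$$
w_r\le\frac{w_{r+R}}{1-\theta}\prod_{l=r}^{r+R-1}k\,\mathbb EJ_l^2+C_R\,w_{r+R}^2,\tag{14}
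$$

where $J_l$ belongs to an edge from level $l$.

On a good level, $k\,\mathbb EJ_l^2\le\lambda_l+2k\varepsilon$. Choose $R$ such that $[(k+\eta/4)/(k+\eta/2)]^R\le(1-\theta)/2$ and, by (5), $\Lambda_{\eta/2}(r+R,r)\le1$ for all $r$. Next choose $w_*$ with $C_Rw_*\le(\eta/2)^R/2$. Finally choose $R'$ and $\varepsilon\le\eta/(8k)$ as in the second estimate. On $R$ good levels, (14) then shows that

$$
w_{r+R}\le w_*\quad\Longrightarrow\quad w_r\le\Lambda_{\eta/2}(r+R,r)\,w_{r+R}\le w_* .\tag{15}
$$

Now descend from level $t$ to level $s$. In each maximal run of good levels, the first $R'$ levels bring $w$ below $w_*$, and (15) then applies until fewer than $R$ levels remain. Use (12) for those first $R'$ levels, for the remainder, for shorter runs and for the levels that are not good. At most $(\nu+1)(R+R'+1)$ levels are treated by (12), and each costs a factor at most $2k\le(4k/\eta)(\lambda_r+\eta/2)$. This proves (11).

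We next reduce the network to a broadcast process. Following wires forward from a site $j$, let $\mathcal K(j)$ be its descendants at depths $1,\dots,t-s$, and let $\Gamma(j)$ be those at depths $0,\dots,2t$. With probability $1-o(1)$, the only wires between sites of $\Gamma(j)$ are those of a tree. Each site of $\mathcal K(j)$ then has one wire from its parent and $k-1$ *side wires*.

Take an auxiliary network $G'$ and a run $\boldsymbol S'$ of it. Fix a large integer $P$, choose $\ell$ uniformly in $\{P,\dots,2P-1\}$, and choose independent uniform sites $j_1,\dots,j_\ell$. Let $\mathcal O$ consist of

- $G'$, the sites $j_1,\dots,j_\ell$, and the states $\boldsymbol S'(0),\dots,\boldsymbol S'(s)$ and $\boldsymbol S'(t)$;
- for each site of $\Gamma(j_1)\cup\dots\cup\Gamma(j_\ell)$, its noise variables and the trajectories of the site and of its inputs, up to time $t$.

Pick $j$ uniformly from $j_1,\dots,j_\ell$, and obtain $G$ by redrawing all side wires of $\mathcal K(j)$ independently and uniformly. Given the cone, the old side wires were independent and uniform apart from avoiding a bounded set of sites. So $(G,j)$ has the correct law up to $o(1)$ in total variation.

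Run $G$ from $\boldsymbol S'(0)$, with new noise on $\mathcal K(j)$ and the old noise elsewhere, and overwrite $S_j(s)$ by $\pm1$. Differences travel one wire per step, so this run agrees with $\boldsymbol S'$ outside $\Gamma(j)$. With probability $1-o(1)$ the new side wires avoid $\Gamma(j)$, and hence read values of $\boldsymbol S'$.

The overwritten spin affects only the *diagonal*, that is, the sites of depth $d$ at time $s+d$. We give the observer $\mathcal O$, $j$, the new wires and the new noise off the diagonal. We also give the values read by each side wire in those off-diagonal updates in which its gate is not refreshed. The law of these data does not depend on the overwritten sign. Together with the diagonal spins at time $t$, they determine everything observed in the definition of $\Delta_N$. It therefore suffices to bound the Hellinger distance for this better-informed observer.

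Given $\mathcal O$, the new side wires end at independent uniform sites. Their trajectories are nearly independent, by the pinning argument of [18], which runs as follows. Let $H_\ell\le(t+1)\ln2$ be the mean conditional entropy of the trajectory of a uniform site when $\mathcal O$ contains $\ell$ roots. It is non-increasing in $\ell$. Revealing a trajectory gives less information than adding that site as a root. So the mean relative entropy between the joint conditional law of $n$ such trajectories and the product of its marginals is at most $n(H_\ell-H_{\ell+n})$. Its average over $\ell$ is at most $n^2(t+1)\ln2/P$.

The number of side wires is tight. By Pinsker's inequality, we may thus treat their trajectories as independent given $\mathcal O$, with an error that vanishes as $N\to\infty$ and then $P\to\infty$. A side wire that reads site $i$ at the diagonal time $r$ then supplies an independent spin with mean

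$$
u=\mathbb E\big[S_i'(r)\,\big|\,\mathcal O,\ S'_i(r')\text{ for }r'\in\mathcal T\big].\tag{16}
$$

Here $\mathcal T$ contains each time other than $r$ independently with probability $\theta$, and different gates have independent sets $\mathcal T$. The side means of different gates are therefore independent, with laws that depend only on $\mathcal O$ and the level.

Finally, given $\mathcal O$, the cone of $j$ with its functions and positions is drawn from the empirical law of $\ell$ cones. In the same limit, this law tends to that of the Poisson tree. Up to a vanishing error, $\Delta_N(t,s)$ is thus at most the average over $\mathcal O$ of $h_s$ for the broadcast process with side means (16).

It remains to show that most levels are good. Put $\iota_r=\mathbb E[(u-M_i(r))^2\,|\,\mathcal O]$, with $i$ uniform and $M_i$ computed in $G'$. We claim that for every $\delta>0$ there is $C_\delta$, independent of $s$, $t$ and $P$, such that with probability $1-o(1)$ as $N\to\infty$,

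$$
\sum_{s<r<t}\iota_r\le C_\delta+\delta\,(t-s).\tag{17}
$$

To prove this, let $Q$ be the law of $\boldsymbol S'$ at the times $s<r<t$ given $\mathcal O$. Let $\Pi$ be its law given only $G'$, the roots and the states up to time $s$. With probability $1-o(1)$, the rest of $\mathcal O$ has $2^{N+o(N)}$ possible values, and the value observed has prior probability at least $4^{-N}$. Then the relative entropy satisfies

$$
\mathrm{KL}(Q\|\Pi)\le N\ln4 .\tag{18}
$$

We first pass from $\iota_r$ to single-site trajectories. Let $Q_i$ be the marginal of $Q$ at site $i$, and let $\varrho_i$ be the product law with means $M_i(r)$. Let $K(\mathcal T)$ be the relative entropy between their restrictions to the times in $\mathcal T$. The increment $K(\mathcal T\cup\{r\})-K(\mathcal T)$ increases with $\mathcal T$, by convexity. By Pinsker's inequality it is at least half the mean of $(u-M_i(r))^2$.

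Let $\kappa(y)$ be the average of $K(\mathcal T)$ when each time is included with probability $y$. Its derivative is the sum over $r$ of the mean increments, so $\kappa$ is convex and $\kappa'(\theta)\le\kappa(1)/(1-\theta)$. Hence

$$
\sum_{s<r<t}\iota_r\le\frac2{1-\theta}\,\frac1N\sum_i\mathrm{KL}(Q_i\|\varrho_i).\tag{19}
$$

To bound the right side, cut the times into blocks of length at most $L$. Call a site *regular* if, with its ancestors up to depth $L$, it forms a tree that meets fewer than $K_0$ of the corresponding sets of other sites. By local convergence, for any $\gamma>0$ there is $K_0$ such that at most $\gamma N$ sites are irregular, with probability $1-o(1)$. Each irregular site contributes at most $(t-s)\ln(1/p)$ to the sum in (19).

For a block that follows time $r_0$, let $\tilde Q_i$ and $\tilde\Pi_i$ be the laws of site $i$ in the block, given the entire history up to $r_0$. Let $\tilde\varrho_i$ be the restriction of $\varrho_i$ to the block. By the chain rule and convexity, $\mathrm{KL}(Q_i\|\varrho_i)$ is at most the sum over blocks of the $Q$-average of $\mathrm{KL}(\tilde Q_i\|\tilde\varrho_i)$.

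At a regular site, different times in a block depend on disjoint noise variables. So $\tilde\Pi_i$ is a product law with means $M_i^{r_0}(r)$. The inequality $\mathbb E_{\tilde Q}f\le\mathrm{KL}(\tilde Q\|\tilde\Pi)+\ln\mathbb E_{\tilde\Pi}e^f$, with $f=\ln(\tilde\Pi_i/\tilde\varrho_i)$, gives

$$
\mathrm{KL}(\tilde Q_i\|\tilde\varrho_i)\le2\,\mathrm{KL}(\tilde Q_i\|\tilde\Pi_i)+\frac1{1-\theta^2}\sum_{r\in\text{block}}\big(M_i^{r_0}(r)-M_i(r)\big)^2 .\tag{20}
$$

The regular sites split into $K_0$ classes with disjoint ancestor trees, and the sites of one class are independent under $\Pi$ given the history. Relative entropy to a product measure is superadditive. Summed over sites and blocks and averaged under $Q$, the first term of (20) is therefore at most $2K_0\,\mathrm{KL}(Q\|\Pi)$.

The site average of the second term is bounded. By (10) and local convergence, it converges in probability to a constant smaller than $(1-\theta^2)^{-2}$, and so does its conditional expectation given $\mathcal O$. With (18), we obtain

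$$
\frac1N\sum_i\mathrm{KL}(Q_i\|\varrho_i)\le2K_0\ln4+\frac{1+(t-s)/L}{(1-\theta^2)^2}+\gamma\,(t-s)\ln\frac1p .
$$

Taking $L$ large and $\gamma$ small proves (17).

The upper bounds now follow. The empirical law of $M_i(r)$ converges to that of $M_r$, so for large $N$ a level $r>s$ is good whenever $k\sqrt{\iota_r}\le\varepsilon/2$. By (17), $\nu\le1+4k^2\varepsilon^{-2}[C_\delta+\delta(t-s)]$ with probability $1-o(1)$. Choose $\delta$ so that $A^{4k^2\delta/\varepsilon^2}\le(k+\eta)/(k+\eta/2)$. Then (11), with $\lambda_r\le k$, gives $\limsup\Delta_N(t,s)\le C\Lambda_\eta(t,s)$.

The spins at time $r$ are independent given $G$ and the earlier states. Conditioning on all the other spins at time $r$ can therefore only increase the information about one of them. The chain rule and (6) yield

$$
I_N(t,s)\le\frac1N\sum_{r=0}^s\sum_jI\big(S_j(r);\boldsymbol S(t)\,\big|\,G,\boldsymbol S(0),\dots,\boldsymbol S(r-1),\{S_i(r)\}_{i\ne j}\big)\le4\sum_{r=0}^s\Delta_N(t,r).
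$$

Since $\Lambda_\eta(t,r)=\Lambda_\eta(t,s)\Lambda_\eta(s,r)$, and $\sum_r\Lambda_\eta(s,r)$ is bounded by (5), this completes the proof of (4).

The result is simplest when the magnetization converges to a value $m$. By (8), $F(m,\cdot)$ is non-decreasing and convex on $[m^2,1]$, with $F(m,m^2)\ge m^2$ and $F(m,1)\le\theta^2<1$. It therefore has a single fixed point $q$ there, with $F$ above the diagonal to its left and below the diagonal to its right. The upper and lower limits of $q_t$ must then both equal $q$, the Edwards-Anderson parameter of [6]. Provided no $\lambda_r$ vanishes, (4) gives

$$
I_N(t,s)=\lambda^{\,t-s+o(t)},\qquad\lambda=\frac{\partial F}{\partial q}(m,q)\le\theta^2,\tag{21}
$$

when $N\to\infty$ first and then $t\to\infty$ at fixed $s$. The universal bound $\theta^2$ is attained by functions that copy one input.

For Kauffman's uniform distribution over all functions, $q=\theta^2[(1+q)/2]^k$ and

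$$
\lambda=\frac{kq}{1+q}.\tag{22}
$$

This gives $\lambda=\theta^2/2$ for $k=1$ and $\lambda=1-2\sqrt{p(1-p)}$ for $k=2$. For $k\ge3$, $\lambda$ tends to a limit below one as $p\to0$; for $k=3$ the limit is $3(3-\sqrt5)/4$. The asymptotic decay time $-1/\ln\lambda$ thus diverges at weak noise only for $k=2$, where it behaves as $1/(2\sqrt p)$. In a chaotic network the Hamming damage from one flip grows, yet the flip becomes statistically undetectable even from the whole state.

For balanced functions and $m_0=0$, (8) gives $|F(0,q)|\le\theta^2|q|$. The solution with $m=0$ and $q\ne0$, whose existence was left open in [6,7], therefore never occurs at non-zero noise. Here $\lambda=\theta^2\sum_a\langle(\partial_a\alpha(0))^2\rangle_\alpha$, which for majority with odd $k$ is $\theta^2/[k\,b(k)^2]$. This expression is smooth through $\theta=b(k)$: the ferromagnetic phase can retain the sign of the magnetization, but no positive density of bits.

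More generally, (4) excludes glassy memory that order parameters would miss. Since $I_N(t,s)$ is non-increasing in $t$, it tends to zero along any sequence $t=t_N\to\infty$ at fixed $s$. Suppose a label of $\boldsymbol S(s)$, which may depend on $G$, can be recovered from $\boldsymbol S(t_N)$ with vanishing error probability. Then Fano's inequality shows that its entropy given $G$ is $o(N)$. This holds for every distribution of functions and every noise level, on both sides of the formula threshold of [8].

The result concerns the information per site, and does not bound the mixing time, since $o(N)$ bits may survive. It also leaves open initial states chosen with knowledge of the wiring, and networks in which every site reads its own past, where the descendants of a spin in space-time no longer form a tree. These are the natural next cases for the method.

---

[1] S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969).

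[2] P. Krawitz and I. Shmulevich, Phys. Rev. Lett. **98**, 158701 (2007).

[3] A. S. Ribeiro, S. A. Kauffman, J. Lloyd-Price, B. Samuelsson, and J. E. S. Socolar, Phys. Rev. E **77**, 011901 (2008).

[4] T. P. Peixoto and B. Drossel, Phys. Rev. E **79**, 036108 (2009).

[5] B. Derrida and Y. Pomeau, Europhys. Lett. **1**, 45 (1986); B. Derrida and G. Weisbuch, J. Phys. (Paris) **47**, 1297 (1986).

[6] A. Mozeika and D. Saad, *Dynamics of Boolean networks - an exact solution*, arXiv:1101.3681 (2011).

[7] A. Mozeika and D. Saad, *Phase transitions and memory effects in the dynamics of Boolean networks*, arXiv:1106.4948 (2011).

[8] W. Evans and L. Schulman, IEEE Trans. Inf. Theory **49**, 3094 (2003).

[9] I. Neri and D. Bollé, arXiv:0905.3260 (2009); G. Torrisi, R. Kühn, and A. Annibale, arXiv:2202.06705 (2022).

[10] M. G. Taylor, Bell Syst. Tech. J. **47**, 2299 (1968); A. V. Kuznetsov, Probl. Inf. Transm. **9**, 254 (1973).

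[11] W. Evans and L. Schulman, IEEE Trans. Inf. Theory **45**, 2367 (1999).

[12] Y. Polyanskiy and Y. Wu, in *Convexity and Concentration* (Springer, New York, 2017), p. 211.

[13] A. Makur, E. Mossel, and Y. Polyanskiy, IEEE Trans. Inf. Theory **66**, 780 (2020).

[14] S. S. Schoenholz, J. Gilmer, S. Ganguli, and J. Sohl-Dickstein, *Deep information propagation*, arXiv:1611.01232 (2016).

[15] H. S. Witsenhausen, SIAM J. Appl. Math. **28**, 100 (1975).

[16] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1463 (1966); W. Evans, C. Kenyon, Y. Peres, and L. Schulman, Ann. Appl. Probab. **10**, 410 (2000).

[17] S. Janson and E. Mossel, Ann. Probab. **32**, 2630 (2004).

[18] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, in *Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms* (2012), p. 373.
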